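\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\title[Common zeroes of forms of unequal degrees]{Common zeroes of forms of unequal degrees over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lang proved in 1952 that, over a $C_i$ field, forms of degrees $d_1,\dots,d_r$ in more than $d_1^i+\dots+d_r^i$ variables have a nontrivial common zero, provided that the field has normic forms of order $i$ in every degree. We remove this hypothesis, for every $i$ and every $C_i$ field, for all degrees prime to a single prime that depends only on the field. It is even enough that the $C_i$ bound hold for infinitely many degrees, and we identify the optimal exponent. For formally real fields this settles the odd-degree version of the problem. It also shows that Artin's conjecture over $\Q_2$ either holds in every odd degree or fails in all but finitely many degrees. The proof combines composition of forms with numerical semigroups.
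\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. By a \emph{system} we mean a finite list $(f_1,\dots,f_r)$ of forms in $k[x_1,\dots,x_n]$ with assigned degrees $d_1,\dots,d_r\geq 1$, the zero polynomial being allowed in any degree. A system is \emph{anisotropic} if the origin is its only common zero in $k^n$. For $d\geq 1$, we set
\[
u(d)=u_k(d):=\sup\{n : \text{there is an anisotropic form of degree $d$ in $n$ variables over $k$}\}.
\]
Given an integer $i\geq 0$, the field $k$ is called $C_i$ if $u(d)\leq d^i$ for every $d$. An anisotropic form of degree $d\geq 2$ in exactly $d^i$ variables is called \emph{normic of order $i$}. Finite fields are $C_1$, and function fields in $i$ variables over an algebraically closed field are $C_i$.

The definition involves one equation at a time. Its extension to systems is the subject of the following question, which goes back to Lang's thesis \cite{Lang52} and is recorded as open by Wittenberg \cite[\S 1.1.4]{Wittenberg}.

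\begin{quest}\label{q:lang}
Let $k$ be a $C_i$ field, and let $f_1,\dots,f_r$ be forms of degrees $d_1,\dots,d_r$ in $n$ variables over $k$. If
\[
n>d_1^i+\dots+d_r^i,
\]
do they have a nontrivial common zero in $k^n$?
\end{quest}

The answer is positive when $d_1=\dots=d_r$, by the work of Artin, Lang \cite{Lang52} and Nagata \cite{Nagata}. For unequal degrees, Lang \cite[Theorem~4]{Lang52} gave a positive answer under the assumption that $k$ has a normic form of order $i$ in \emph{every} degree. This covers the usual fields of arithmetic geometry, but it has to be carried as an extra hypothesis in statements about general $C_i$ fields (see, e.g., \cite[Theorems~1.6 and~1.7]{Pieropan}). For particular fields, systems can sometimes be treated directly, as in the recent work of Beraldo on nonreal function fields over $\R$ \cite{Beraldo}.

Our results are expressed in terms of the invariant
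\[
\theta(k):=\liminf_{d\to\infty}\frac{\log u(d)}{\log d}\in[0,\infty].
\]
Thus $\theta(k)\leq i$ if $k$ is $C_i$, and more generally if $u(d)\leq d^i$ for infinitely many $d$. Our main result is the following.

\begin{thm}\label{t:main_intro}
Let $k$ be any field such that $\theta=\theta(k)$ is finite. There is a prime $\ell$, depending only on $k$, with the following property: forms of degrees $d_1,\dots,d_r$ prime to $\ell$ in
\[
n>d_1^{\theta}+\dots+d_r^{\theta}
\]
variables always have a nontrivial common zero in $k^n$.
\end{thm}

By the definition of $\theta$, no smaller exponent works, even for $r=1$. In fact the theorem shows that $u(d)=d^{\theta+o(1)}$ as $d\to\infty$ through the integers prime to $\ell$. The prime $\ell$ cannot be omitted from this statement (Example~\ref{ex:prime}). For Question~\ref{q:lang} we obtain the following.

\begin{thm}\label{t:Ci_intro}
Let $k$ be a $C_i$ field.
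\begin{enumerate}[label=(\roman*)]
\item There are two distinct primes $\ell_1,\ell_2$, depending only on $k$, such that Question~\ref{q:lang} has a positive answer whenever $\ell_1\ell_2\nmid d_1\cdots d_r$.
\item If $\theta(k)=i$, the answer is positive for all degrees. This is the case if $k$ has two normic forms of order $i$ of coprime degrees.
\end{enumerate}
\end{thm}

This falls short of a complete answer to Question~\ref{q:lang}: the theorem does not cover the case where both $\theta(k)<i$ and $\ell_1\ell_2\mid d_1\cdots d_r$. We do get a complete answer for formally real fields. Such a field is never $C_i$, and Lang \cite{Lang53} calls it \emph{oddly $C_i$} if $u(d)\leq d^i$ for all odd $d$. We prove that, over every formally real oddly $C_i$ field, the bound of Question~\ref{q:lang} holds for all systems of odd degrees (Corollary~\ref{c:real}). Theorem~\ref{t:main_intro} also shows that, over $\Q_2$, Artin's conjecture for odd prime degrees is equivalent to Artin's conjecture for all systems of odd degrees (Corollary~\ref{c:artin}).

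The proof uses two classical operations. The first is the substitution of forms into forms, which multiplies degrees and underlies \cite{Lang52,Nagata}. The second is the product of forms, which adds degrees. Ax \cite{Ax} multiplied norm forms of coprime degrees to construct a field of cohomological dimension one that is not $C_1$, an idea pursued in \cite{Chipchakov}. Iterating a system of unequal degrees produces forms of many different degrees, and raising them to a common degree costs too many variables. Instead, we iterate several systems, choose one form from each, and use the numerical semigroup generated by the chosen degrees to reach a prescribed degree. Every choice has to be taken into account, because we do not know which forms are nonzero at a given point. This is affordable because the number of choices is only polylogarithmic in the number of variables.

Section~\ref{s:preliminaries} collects elementary facts on anisotropic forms and numerical semigroups. Section~\ref{s:proof} contains the proof of a slightly more general version of Theorem~\ref{t:main_intro}. In Section~\ref{s:consequences} we deduce Theorem~\ref{t:Ci_intro} and the results on odd degrees, and we show that the exceptional prime in Theorem~\ref{t:main_intro} is necessary.

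\section{Preliminaries}\label{s:preliminaries}

Setting variables equal to zero preserves anisotropy. Hence, for a positive integer $N$, we have $u(d)\geq N$ if and only if there is an anisotropic form of degree $d$ in exactly $N$ variables. The form $x^d$ shows that $u(d)\geq 1$.

\begin{lem}\label{l:operations}
Let $d,e\geq 1$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:sum} We have $u(d+e)\geq\min\{u(d),u(e)\}$.
\item\label{it:merge} If there is an anisotropic system of $r$ forms of degree $d$ in $n$ variables, and if $u(e)\geq r$, then $u(de)\geq n$.
\item\label{it:norm} If $k$ has an extension of degree $e$, then $u(e^m)\geq e^m$ for every $m\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{it:sum}, multiply two anisotropic forms in the same variables. For \ref{it:merge}, substitute the system into an anisotropic form of degree $e$ in $r$ variables. Applying \ref{it:merge} to copies of one form in disjoint sets of variables gives $u(de)\geq u(d)u(e)$. The norm form of an extension of degree $e$ gives $u(e)\geq e$, and \ref{it:norm} follows.
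\end{proof}

The next lemma is the usual consequence of B\'ezout's theorem. It will supply the norm forms that we need.

\begin{lem}\label{l:extension}
Let $\ell$ be a prime. Assume that there is an anisotropic system $(f_1,\dots,f_r)$ in $n>r$ variables whose degrees are prime to $\ell$. Then $k$ has a finite extension whose degree is at least $2$ and prime to $\ell$.
\end{lem}

\begin{proof}
Let $Z\subseteq\PP^{n-1}_k$ be an integral closed subscheme of positive dimension and of degree prime to $\ell$. Let $f$ be a form of degree prime to $\ell$ that does not vanish identically on $Z$. By B\'ezout's theorem, the degrees of the components of $Z\cap V(f)$, counted with multiplicity, add up to $\deg f\cdot\deg Z$. So one of these components has degree prime to $\ell$, and its dimension is $\dim Z-1$.

Start from $\PP^{n-1}_k$, which has dimension at least $r$, and apply this to $f_1,\dots,f_r$ in turn, skipping a form if it already vanishes on the current subscheme. Then continue with coordinate hyperplanes until the dimension is zero. We obtain a closed point of $V(f_1,\dots,f_r)$ of degree prime to $\ell$. It is not rational, so its residue field is the required extension.
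\end{proof}

We also need a crude form of the classical bound for the Frobenius number of a numerical semigroup.

\begin{lem}\label{l:frobenius}
Let $e_1,\dots,e_s$, $\Delta$ and $L$ be positive integers with $e_t\leq\Delta\leq L$ for all $t$. Every multiple $D$ of $\gcd(e_1,\dots,e_s)$ such that $D\geq(s+1)\Delta L$ can be written as
\[
D=e_1a_1+\dots+e_sa_s\qquad\text{with integers } a_1,\dots,a_s\geq L.
\]
\end{lem}

\begin{proof}
Put $D'=D-L(e_1+\dots+e_s)$, so that $D'\geq\Delta L\geq\Delta^2$. The class of $D'$ lies in the subgroup of $\Z/e_1\Z$ generated by the $e_t$, so it is the class of a sum of terms from $\{e_1,\dots,e_s\}$. In a shortest such sum, the partial sums are distinct modulo $e_1$. Hence it has fewer than $e_1$ terms, and its value is less than $\Delta^2$. Adding a nonnegative multiple of $e_1$, we write $D'$ as a nonnegative integer combination of the $e_t$. It remains to add $L$ to each coefficient.
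\end{proof}

It is convenient to treat $\theta(k)$ together with its analogues along prime powers.

\begin{defn}\label{d:theta}
Let $q$ be either $1$ or a prime. A \emph{power of $q$} is an integer $q^a$ with $a\geq0$, so the only power of $1$ is $1$. Let $A_1$ be the set of all positive integers, and for $q$ prime let $A_q$ be the set of powers of $q$. We define
\[
\theta_q(k):=\liminf_{d\in A_q,\ d\to\infty}\frac{\log u(d)}{\log d}.
\]
In particular, $\theta_1(k)=\theta(k)$.
\end{defn}

Finally, we recall the theorem on equal degrees. It is used only for Theorem~\ref{t:Ci_intro}(ii).

\begin{thm}[\cite{Lang52,Nagata}]\label{t:LN}
Over a $C_i$ field, any $r$ forms of the same degree $d$ in more than $rd^i$ variables have a nontrivial common zero.
\end{thm}

\section{Proof of the main theorem}\label{s:proof}

Throughout this section, $q$ is either $1$ or a prime. We first turn one anisotropic system into systems with many variables and very few equations (Lemma~\ref{l:few}). We then combine several such systems to produce anisotropic forms of prescribed degree (Lemma~\ref{l:step} and Proposition~\ref{p:key}).

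\begin{lem}\label{l:few}
Let $\sigma>0$, and let $(f_1,\dots,f_r)$ be an anisotropic system of degrees $d_1,\dots,d_r$ in $n>d_1^\sigma+\dots+d_r^\sigma$ variables. For every $M\geq 1$ there is an anisotropic system $T$ in $M$ variables such that:
\begin{enumerate}[label=(\roman*)]
\item every degree of $T$ is at most $M^{1/\sigma}$ and has the form $d_1^{a_1}\cdots d_r^{a_r}$ with integers $0\leq a_j\leq\sigma^{-1}\log_2M$;
\item the number $|T|$ of forms in $T$ is at most $n(1+\sigma^{-1}\log_2M)^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the system $(x_1,\dots,x_M)$. As long as the current system contains $n$ forms $g_1,\dots,g_n$ of the same degree $e$, replace them by the $r$ forms $f_j(g_1,\dots,g_n)$, of degrees $ed_j$. This does not change the set of common zeroes in $k^M$. Since $r\leq\sum_jd_j^\sigma<n$, the number of forms decreases, so the process stops at an anisotropic system $T$.

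The sum of the $\sigma$-th powers of the degrees is initially $M$. It decreases at each step, because $\sum_j(ed_j)^\sigma<ne^\sigma$. Hence every degree of $T$ is at most $M^{1/\sigma}$. By construction, such a degree is a product $d_1^{a_1}\cdots d_r^{a_r}$, and we may take $a_j=0$ when $d_j=1$. This gives (i). Each degree occurs fewer than $n$ times in $T$, which gives (ii).
\end{proof}

\begin{defn}
A triple $(N,b,L)$ of positive integers is \emph{good} if $b$ is a power of $q$ and $u(ba)\geq N$ for every integer $a\geq L$.
\end{defn}

\begin{lem}\label{l:step}
Let $\Delta$ and $E$ be positive integers, and assume that we are given the following data.
\begin{enumerate}[label=(\alph*)]
\item\label{it:systems} Anisotropic systems $T_1,\dots,T_s$ in $M$ variables, with all degrees at most $\Delta$, such that $\gcd(\deg h_1,\dots,\deg h_s)$ is a power of $q$ for every $(h_1,\dots,h_s)\in T_1\times\dots\times T_s$.
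\item\label{it:norms} Positive integers $e_1,\dots,e_{s'}\leq E$ whose greatest common divisor is a power of $q$, and such that $u(e_j)\geq|T_1|\cdots|T_s|$ for every $j$.
\end{enumerate}
If $(N,b,L)$ is good and $L\geq\max\{\Delta,E\}$, then there is a good triple $(MN,b',L')$ with
\[
L'\geq L\qquad\text{and}\qquad b'L'\leq(s+2)(s'+2)\Delta E\cdot bL.
\]
\end{lem}

\begin{proof}
For each $a\geq L$, choose an anisotropic form $G_a$ of degree $ba$ in $N$ variables. Let $c$ be the largest power of $q$ not exceeding $\Delta$, and put $L_1=\lceil(s+1)\Delta L/c\rceil$. Then
\begin{equation}\label{eq:L1}
L_1\geq L\qquad\text{and}\qquad cL_1\leq(s+2)\Delta L.
\end{equation}

Fix $a\geq L_1$. We construct an anisotropic system of $|T_1|\cdots|T_s|$ forms, all of degree $bca$, in $MN$ variables. Let $\bh=(h_1,\dots,h_s)\in T_1\times\dots\times T_s$. The greatest common divisor of the $\deg h_t$ is a power of $q$ not exceeding $\Delta$, so it divides $c$. By Lemma~\ref{l:frobenius}, there are integers $a_1,\dots,a_s\geq L$, depending on $\bh$, such that
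\[
ca=a_1\deg h_1+\dots+a_s\deg h_s.
\]
Split the variables into $N$ blocks $y_1,\dots,y_N$ of $M$ variables each, and define
\[
F_{\bh}(y_1,\dots,y_N):=\prod_{t=1}^sG_{a_t}\bigl(h_t(y_1),\dots,h_t(y_N)\bigr).
\]
This is a form of degree $\sum_tba_t\deg h_t=bca$.

Consider a nonzero point $(y_1,\dots,y_N)\in k^{MN}$, say with $y_\nu\neq0$. For each $t$, the system $T_t$ is anisotropic, so there is $h_t\in T_t$ with $h_t(y_\nu)\neq0$. For this choice of $\bh$, every factor of $F_{\bh}$ is an anisotropic form evaluated at a nonzero vector. Hence $F_{\bh}$ does not vanish at the point, and the system $(F_{\bh})_{\bh}$ is anisotropic. By \ref{it:norms} and Lemma~\ref{l:operations}\ref{it:merge}, we obtain
\begin{equation}\label{eq:merged}
u(e_j\,bca)\geq MN\qquad\text{for all } 1\leq j\leq s' \text{ and all } a\geq L_1.
\end{equation}

Now let $c'$ be the largest power of $q$ not exceeding $E$. Put $b'=bcc'$ and $L'=\lceil(s'+1)EL_1/c'\rceil$. For $a'\geq L'$, Lemma~\ref{l:frobenius} gives $c'a'=\sum_je_ja'_j$ with all $a'_j\geq L_1$. Thus
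\[
b'a'=\sum_{j=1}^{s'}e_j\,bca'_j,
\]
and $u(b'a')\geq MN$ by \eqref{eq:merged} and Lemma~\ref{l:operations}\ref{it:sum}. So $(MN,b',L')$ is good. Finally, we have $L'\geq L_1$ and $c'L'\leq(s'+2)EL_1$, which together with \eqref{eq:L1} give the stated inequalities.
\end{proof}

\begin{prop}\label{p:key}
Let $\sigma>0$, and let $S_1,\dots,S_s$ be anisotropic systems, each having more variables than the sum of the $\sigma$-th powers of its degrees. Assume that, for every prime $\ell\neq q$, one of these systems has all its degrees prime to $\ell$. Then $\theta_q(k)\geq\sigma$.
\end{prop}

\begin{proof}
Each $S_t$ has more variables than equations. By Lemma~\ref{l:extension}, for every prime $\ell\neq q$ the field $k$ has a proper finite extension of degree prime to $\ell$. Hence there are finitely many extensions of $k$, of degrees $m_1,\dots,m_{s'}\geq2$, such that $\gcd(m_1,\dots,m_{s'})$ is a power of $q$.

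Let $M$ be a large integer. Below, the implied constants do not depend on $M$. Let $T_t$ be the system in $M$ variables obtained from $S_t$ by Lemma~\ref{l:few}. A prime dividing a degree of $T_t$ divides a degree of $S_t$. So condition \ref{it:systems} of Lemma~\ref{l:step} holds with $\Delta=\lceil M^{1/\sigma}\rceil$. Moreover,
\[
R:=|T_1|\cdots|T_s|\leq(\log M)^{O(1)}.
\]
Put $e_j=m_j^{\,1+\lceil\log_2R\rceil}$. Then $u(e_j)\geq e_j\geq R$ by Lemma~\ref{l:operations}\ref{it:norm}. So condition \ref{it:norms} holds with $E=\max_je_j\leq(\log M)^{O(1)}$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda:=(s+2)(s'+2)\Delta E\leq M^{1/\sigma}(\log M)^{O(1)}.
\end{equation}

Keep $M$ fixed and set $B=\max\{\Delta,E\}$. The triple $(1,1,B)$ is good. Applying Lemma~\ref{l:step} repeatedly, we obtain for every $K\geq0$ a good triple $(M^K,b,L)$ with $bL\leq B\Lambda^K$. Let $d\in A_q$ satisfy $d\geq B\Lambda^K$. Then $b$ divides $d$: indeed $b=1$ if $q=1$, and otherwise $b\leq d$ are both powers of $q$. Since $d/b\geq L$, we get $u(d)\geq M^K$.

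For $d\in A_q$ with $d\geq B$, we may take $K=\lfloor\log(d/B)/\log\Lambda\rfloor$. Letting $d\to\infty$ yields
\[
\theta_q(k)\geq\frac{\log M}{\log\Lambda}.
\]
This holds for every large $M$. By \eqref{eq:Lambda}, letting $M\to\infty$ gives $\theta_q(k)\geq\sigma$.
\end{proof}

Theorem~\ref{t:main_intro} is the case $q=1$ of the following statement.

\begin{thm}\label{t:main}
Let $k$ be a field, let $q$ be $1$ or a prime, and assume that $\theta_q=\theta_q(k)$ is finite. Then there is a prime $\ell\neq q$ such that every anisotropic system in $n$ variables, with degrees $d_1,\dots,d_r$ prime to $\ell$, satisfies
\begin{equation}\label{eq:bound}
n\leq d_1^{\theta_q}+\dots+d_r^{\theta_q}.
\end{equation}
\end{thm}

\begin{proof}
Suppose not. Then, for every prime $\ell\neq q$, there is an anisotropic system $S^{(\ell)}$ that has degrees prime to $\ell$ and violates \eqref{eq:bound}. Let $S_1$ be any one of them. Let $S_2,\dots,S_s$ be the systems $S^{(\ell)}$, where $\ell$ runs through the finitely many primes different from $q$ that divide a degree of $S_1$. For every prime $\ell\neq q$, one of $S_1,\dots,S_s$ then has all its degrees prime to $\ell$.

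These finitely many systems satisfy strict inequalities $n>\sum_jd_j^{\theta_q}$. By continuity, all these inequalities remain true when $\theta_q$ is replaced by some $\sigma>\theta_q\geq0$. Proposition~\ref{p:key} gives $\theta_q\geq\sigma$, a contradiction.
\end{proof}

\begin{rem}
Let $\ell$ be as in Theorem~\ref{t:main_intro}. For every prime $q\neq\ell$ we have $u(q^a)\leq q^{a\theta(k)}$, and $\theta_q(k)\geq\theta(k)$ holds by definition. Hence, over any field, $\theta_q(k)=\theta(k)$ for all primes $q$ with at most one exception. This is trivially true also when $\theta(k)=\infty$.
\end{rem}

\section{Consequences}\label{s:consequences}

\subsection{Case of $C_i$ fields}

When the exponent $\theta(k)$ is as large as possible, the anisotropic forms provided by its definition can replace the normic forms in Lang's theorem.

\begin{prop}\label{p:all}
Let $k$ be a $C_i$ field with $\theta(k)=i$. Then every anisotropic system of degrees $d_1,\dots,d_r$ in $n$ variables satisfies $n\leq d_1^i+\dots+d_r^i$.
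\end{prop}

\begin{proof}
Suppose that $n>\sum_jd_j^i$, and choose $\sigma>i$ such that $n>\sum_jd_j^\sigma$. For $M\geq2$, let $T$ be the system given by Lemma~\ref{l:few}, and put
\[
m=\lceil\sigma^{-1}\log_2M\rceil,\qquad D=(2d_1\cdots d_r)^m.
\]
For every $h\in T$, the number $D_h=D/\deg h$ is an integer and $D_h\geq2^m$. Also $D\leq M^C$ for a constant $C$ independent of $M$. Fix $\varepsilon>0$ such that $C\varepsilon+i/\sigma<1$. Since $\theta(k)=i$, for $M$ large enough we have
\[
u(D_h)\geq D_h^{\,i-\varepsilon}\geq D^{-\varepsilon}D_h^{\,i}\qquad\text{for all } h\in T.
\]

Take $N=D^i$ disjoint blocks $y_1,\dots,y_N$ of $M$ variables. For each $h\in T$, split the $N$ forms $h(y_1),\dots,h(y_N)$ into groups of at most $u(D_h)$ forms. The number of groups needed is
\[
\left\lceil\frac{N}{u(D_h)}\right\rceil\leq\left\lceil D^\varepsilon(\deg h)^i\right\rceil\leq2M^{C\varepsilon+i/\sigma}.
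\]
Substitute each group into an anisotropic form of degree $D_h$. We obtain an anisotropic system of at most $2|T|M^{C\varepsilon+i/\sigma}$ forms of degree $D$ in $MD^i$ variables. Theorem~\ref{t:LN} gives
\[
M\leq2|T|M^{C\varepsilon+i/\sigma}.
\]
As $|T|\leq(\log M)^{O(1)}$, this is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Ci_intro}]
Since $k$ is $C_i$, we have $\theta_q(k)\leq i$ for every $q$. Let $\ell_1$ be a prime given by Theorem~\ref{t:main} for $q=1$, and let $\ell_2\neq\ell_1$ be a prime given by the same theorem for $q=\ell_1$. If $\ell_1\ell_2\nmid d_1\cdots d_r$, then all the degrees are prime to $\ell_1$, or all are prime to $\ell_2$. In both cases \eqref{eq:bound} gives $n\leq\sum_jd_j^i$ for an anisotropic system. This proves (i).

The first assertion of (ii) is Proposition~\ref{p:all}. For the second we may assume that $i\geq1$. A normic form of order $i$ and degree $d$ has $d^i>d^\sigma$ variables whenever $0<\sigma<i$. Applying Proposition~\ref{p:key} with $q=1$ to two such forms of coprime degrees, we get $\theta(k)\geq\sigma$ for all these $\sigma$. Hence $\theta(k)=i$.
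\end{proof}

\subsection{Case of odd degrees}

A single anisotropic form can suffice to identify the exceptional prime.

\begin{prop}\label{p:identify}
Let $k$ be a field such that $u(d)\leq d^i$ for infinitely many $d$. Assume that $u(p^a)>p^{ai}$ for some prime $p$ and some $a\geq1$. Then forms of degrees $d_1,\dots,d_r$ prime to $p$ in more than $d_1^i+\dots+d_r^i$ variables have a nontrivial common zero.
\end{prop}

\begin{proof}
We have $\theta(k)\leq i$. Let $\ell$ be as in Theorem~\ref{t:main_intro}. If $\ell\neq p$, that theorem gives $u(p^a)\leq p^{ai}$, contrary to the assumption. So $\ell=p$, and the result follows.
\end{proof}

Over a formally real field every sum of squares is anisotropic, so $u(2)=\infty$. This gives the odd-degree version of Question~\ref{q:lang} for such fields, with no hypothesis on normic forms.

\begin{cor}\label{c:real}
Let $k$ be a formally real field that is oddly $C_i$, or merely satisfies $u(d)\leq d^i$ for infinitely many $d$. Then forms of odd degrees $d_1,\dots,d_r$ in more than $d_1^i+\dots+d_r^i$ variables have a nontrivial common zero over $k$.
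\end{cor}

Artin conjectured that $u(d)\leq d^2$ over $\Q_p$. Terjanian \cite{Terjanian} disproved this by exhibiting an anisotropic quartic form in $18$ variables over $\Q_2$. We are not aware of any counterexample of odd degree; see \cite{HeathBrown} for a discussion of this problem.

\begin{cor}\label{c:artin}
Over $\Q_2$, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item We have $u(d)\leq d^2$ for infinitely many $d$.
\item We have $u(d)\leq d^2$ for every odd prime $d$.
\item We have $u(d)\leq d^2$ for every odd $d$.
\item Forms of odd degrees $d_1,\dots,d_r$ in more than $d_1^2+\dots+d_r^2$ variables always have a nontrivial common zero.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Terjanian's form gives $u(4)\geq18>4^2$, so (i)$\Rightarrow$(iv) is Proposition~\ref{p:identify} with $p=i=2$.
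\end{proof}

\subsection{Necessity of the exceptional prime}

Theorem~\ref{t:main_intro} lets us run the classical arguments of Tsen and Lang \cite{Lang52} with the exponent $\theta$.

\begin{prop}\label{p:transition}
For every field $k$ we have $\theta(k(t))=\theta(k)+1$, and $\theta(K)\leq\theta(k)$ for every algebraic extension $K$ of $k$.
\end{prop}

\begin{proof}
If $f$ is an anisotropic form of degree $d$ over $k$, its values at nonzero vectors over $k(t)$ are nonzero and have $t$-adic valuation divisible by $d$. So $\sum_{j=0}^{d-1}t^jf(y_j)$, in disjoint blocks of variables $y_j$, is anisotropic over $k(t)$. Thus
\begin{equation}\label{eq:kt}
u_{k(t)}(d)\geq d\,u_k(d),
\end{equation}
and $\theta(k(t))\geq\theta(k)+1$. For the upper bounds we may assume that $\theta=\theta(k)$ is finite. Let $\ell$ be as in Theorem~\ref{t:main_intro}, and let $d$ be prime to $\ell$.

Consider a form of degree $d$ in $n>d^{\theta+1}$ variables over $k(t)$. After clearing denominators, its coefficients are polynomials of degree at most $a$, say. Looking for a zero whose coordinates are polynomials of degree at most $m$ leads to $dm+a+1$ forms of degree $d$ in $n(m+1)$ variables over $k$. For large $m$, they have a nontrivial common zero by Theorem~\ref{t:main_intro}. Hence $u_{k(t)}(d)\leq d^{\theta+1}$.

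A form of degree $d$ in $n>d^\theta$ variables over $K$ is defined over a finite subextension, of degree $m$ over $k$, say. Expanding in a basis gives $m$ forms of degree $d$ in $mn$ variables over $k$, and Theorem~\ref{t:main_intro} applies again. Hence $u_K(d)\leq d^\theta$.
\end{proof}

\begin{ex}\label{ex:prime}
Let $\ell$ be a prime, and let $k_0$ be the union of all extensions of degree prime to $\ell$ of a finite field. Every finite extension of $k_0$ has degree a power of $\ell$. So every binary form of degree prime to $\ell$ has a nontrivial zero, and $\theta(k_0)=0$. On the other hand, a norm form gives $u_{k_0}(\ell)\geq\ell$. For $k=k_0(t_1,\dots,t_m)$, Proposition~\ref{p:transition} and \eqref{eq:kt} give
\[
\theta(k)=m\qquad\text{and}\qquad u_k(\ell)\geq\ell^{m+1}.
\]
Thus, for every integer value of $\theta$, any given prime may have to be excluded in Theorem~\ref{t:main_intro}.
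\end{ex}

\end{document}
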